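\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\KGL}{{\rm KGL}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
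\title[The spectral sequence for relative homotopy $K$-theory]
{The motivic spectral sequence for relative homotopy $K$-theory
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We give a short proof of the theorem of Krishna and Pelaez on the motivic
spectral sequence for the homotopy $K$-theory of a closed pair $D \subset X$
over a perfect field. Convergence is checked on the suspension spectra of
smooth schemes over the field, where it is a count of dimensions.
This works with integral coefficients and needs no desingularization.

We then derive the description of the $E_2$-terms by equidimensional cycles
from local uniformization and Hensel's lemma.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The purpose of this note is to simplify the proof of the main theorem of
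\cite{KP2}, which computes the relative homotopy $K$-theory of a closed
immersion from its relative motivic cohomology. We first recall the
existing proofs, then state the theorem and explain our argument.

\subsection{The background}\label{sec:Background}
For smooth schemes over a field, the spectral sequence from motivic cohomology
to $K$-theory is due to Bloch--Lichtenbaum, Friedlander--Suslin \cite{FS} and
Levine \cite{Levine}. Haesemeyer \cite{Haes} extended it to the homotopy
$K$-theory $KH$ of singular schemes in characteristic zero.
Krishna and Pelaez treated singular schemes over a perfect field in \cite{KP1}
and closed pairs in \cite{KP2}. They obtain the spectral sequence from
Voevodsky's slice tower of $\KGL$, and the essential point is its convergence.
For this, \cite{KP2} appeals to the boundedness theorems
\cite[4.7, 4.10]{KP1}, which require either resolution of singularities or
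the inversion of the characteristic.

Two other approaches are now available. The first takes the left Kan extension
of the filtration from smooth schemes and sheafifies it for the $cdh$-topology
\cite{BEM}, \cite{EM}. To recognize the abutment, one must know that connective
$K$-theory is left Kan extended from smooth algebras and that its
$cdh$-sheafification is $KH$ \cite{KST}. The second forms the slice tower over
the singular scheme itself. Bachmann, Elmanto and Morrow \cite{BEM} identified
its layers and proved its convergence, integrally and over very general bases.
Bouis and Kundu \cite[Corollary~3.15]{BK} found a more direct proof of the
convergence. It uses the stable connectivity theorem over a singular base,
hence a presentation lemma and Gersten injectivity over that base, and the very
effectivity of $f_0\KGL$ there. A base change theorem for slices is then still
needed to identify the $E_2$-terms.

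\subsection{Summary of main results}\label{sec:Summary}
We show that none of these results is needed. We form the slice tower over the
ground field, as in \cite{KP2}, so that its layers and its colimit are already
known. Beyond facts about smooth schemes, our proof of convergence
(Lemma~\ref{lem:count} and Proposition~\ref{prop:bound}) uses only that
$cdh$-descent is tested on distinguished squares and that the
$cdh$-cohomological dimension of a scheme is at most its dimension.

We also prove directly that the $E_2$-terms are $cdh$-hypercohomology groups of
cycle complexes. The absolute case of this comparison is known
\cite{CD}, \cite{Kelly}, \cite[Theorem~3.10]{KP1}. Our proof does without the
$\ell dh$-topology and the theory of traces of \cite{Kelly}.

\subsection{Statements of main results}\label{sec:Statements}
Let $k$ be a perfect field. Put $\Lambda = \Z$ if $k$ admits resolution of
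singularities, and $\Lambda = \Z[\tfrac1p]$ with $p = {\rm char}(k)$ otherwise.
The groups $H^a(X|D, \Lambda(b))$ and the complexes $\Lambda_{X|D}(b)[2b]$ are
recalled in \S~\ref{sec:Review}. The following is the main theorem of
\cite{KP2}.

\begin{thm}[Krishna--Pelaez]\label{thm:Main}
Let $D$ be a closed subscheme of a separated $k$-scheme $X$ of finite type.
\begin{enumerate}
\item There is a strongly convergent spectral sequence
\[
E_2^{a,b} = H^{a-b}(X|D, \Lambda(-b)) \Rightarrow KH_{-a-b}(X,D)_\Lambda
\]
with $E_2^{a,b} = 0$ for $b > 0$. Its differentials vanish rationally.
\item For $X$ and $D$ regular, the same is true with $\Z$ in place of $\Lambda$.
\item For $X$ regular and $D$ a Cartier divisor,
$H^a(X|D, \Lambda(b)) \cong \HH^{a-2b}_{cdh}(X, \Lambda_{X|D}(b)[2b])$.
\item For $X$ projective, $H^a(X|D, \Lambda(b))$ is isomorphic to the
Friedlander--Voevodsky group with compact support
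$H^a_c(X \setminus D, \Lambda(b))$.
\end{enumerate}
\end{thm}

The construction gives the following integral statement. It can also be deduced
from the results of \cite{BEM}, so our contribution lies in the proof.

\begin{thm}\label{thm:Integral}
For every pair $(X,D)$ as above, there is a natural strongly convergent spectral
sequence
\[
E_2^{a,b} = H^{a-b}(X|D, \Z(-b)) \Rightarrow KH_{-a-b}(X,D)
\]
whose differentials vanish rationally. One has $E_2^{a,b} = 0$ for
$a > \max(\dim X, \dim D + 1)$.
\end{thm}

The cycle class map of \cite{KP2} follows at once (Corollary~\ref{cor:cycle}).
We do not discuss the further results of that paper on Chern classes and
Chow groups with modulus.

\subsection{Outline of proofs}\label{sec:Outline}
The spectrum $f_q\KGL$ is built, by colimits and extensions, from the spectra
$\Sigma^q_T\Sigma^\infty_T U_+$ with $U$ smooth over $k$. The cohomology of $X$
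with values in such a spectrum is assembled from $cdh$-cohomology of the schemes
$X \times (\PP^1)^n \times \Delta^m$. The $n+m$ extra dimensions are exactly
compensated by $n+m$ suspensions. This proves convergence, and is carried out in
\S~\ref{sec:SSS}.

The count itself is not new. It is a $cdh$-version of Voevodsky's connectivity
theorem \cite[\S~4]{V-ICM}. The treatment of the factors $\PP^1$ goes back to
Morel (see \cite{Morel}, \cite{Druzhinin}), and that of $\Delta^m$ appears in
\cite{BEM} and in the proof of \cite[Corollary~2.6]{BK}. Our observation is that
this count, applied to the generators over $k$, is already enough.

In \S~\ref{sec:RMC}, we compare the $E_2$-terms with cycle complexes on the
stalks of the $cdh$-topology. This is the only place where $\Lambda$ and a form
of desingularization enter. The idea of combining valuation rings with
invariance under universal homeomorphisms is borrowed from Kelly \cite{Kelly-2}.
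We use Temkin's uniformization theorem in the manner of
\cite[Proposition~4.1.1]{AD}.

\section{Review of motivic spectra and algebraic cycles}\label{sec:Review}
This section sets up the notation and states the results on which
Theorem~\ref{thm:Integral} depends. Limits, colimits and fibers of spectra are
taken in the homotopy sense. A spectrum is \emph{$c$-connective} if its homotopy
groups vanish in degrees less than $c$. This condition is stable under colimits,
extensions and retracts. We regard complexes of abelian groups as spectra.

\subsection{Definitions and notation}\label{sec:Notn}
Let $\Sch_k$ denote the category of separated $k$-schemes of finite type, and
$\Sm_k$ the subcategory of smooth ones. A presheaf of spectra on $\Sch_k$
satisfies $cdh$-descent if and only if it vanishes on $\emptyset$ and takes
Nisnevich squares and abstract blow-up squares to cartesian squares. The
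sheafification $L_{cdh}F$ of any presheaf $F$ is computed by a strongly
convergent spectral sequence
\begin{equation}\label{eqn:descent}
H^s_{cdh}(X, (\pi_tF)_{cdh}) \Rightarrow \pi_{t-s}(L_{cdh}F)(X),
\qquad 0 \le s \le \dim X.
\end{equation}
See \cite[\S~5]{SV} and \cite{V-cd} for these facts.

We write $L$ for the localization onto $\A^1$-invariant presheaves with
$cdh$-descent. Inverting $T = S^1 \wedge \G_m \simeq (\PP^1, \infty)$ in the
category of these presheaves gives $\SH_{cdh}$. The objects
$\Sigma^\infty_T X_+$ are compact, and their mapping spectra are given by the
usual stabilization formula (\cite{Hovey}, compare \cite[\S~5]{V-ICM}):
\begin{equation}\label{eqn:stab}
\map(\Sigma^\infty_T X_+, \Sigma^q_T \Sigma^\infty_T U_+) \simeq
\colim_{n \ge |q|} \
\bigl(\Omega^n_{\PP^1} L \Sigma^\infty_{S^1}(T^{\wedge (n+q)} \wedge U_+)\bigr)(X).
\end{equation}

Let $\SH(S)$ be the motivic stable homotopy category of a scheme $S$. The
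inclusion $\Sm_k \subset \Sch_k$ induces a colimit preserving functor
$\pi^* \colon \SH(k) \to \SH_{cdh}$ which sends
$\Sigma^q_T\Sigma^\infty_T U_+$ to the object of the same name.
For $E \in \SH(k)$ and a closed pair $D \subset X$, put
\[
\Gamma(X,E) = \map(\Sigma^\infty_T X_+, \pi^*E), \qquad
\Gamma(X|D,E) = \fib\bigl(\Gamma(X,E) \to \Gamma(D,E)\bigr).
\]
By compactness, both functors preserve colimits in $E$.
For a subring $R \subset \Q$, the relative motivic cohomology is
\begin{equation}\label{eqn:RMC}
\begin{split}
H^a(X|D, R(b)) &= \Hom_{\SH_{cdh}}(\Sigma^\infty_T(X/D), \Sigma^{a,b}\pi^*HR)\\
&= \pi_{2b-a}\Gamma(X|D, \Sigma^b_T H\Z) \otimes R.
\end{split}
\end{equation}
This is the definition of \cite[\S~4]{KP2} for $b \ge 0$. For $b < 0$, the groups
are declared there to be zero. We use \eqref{eqn:RMC} for all $b$, and prove the
vanishing in the cases covered by Theorem~\ref{thm:Main}.
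Finally, $KH(X,D)$ is the fiber of $KH(X) \to KH(D)$.

\subsection{Known results from motivic homotopy theory}\label{sec:Known}
Let $f_q$ and $s_q = f_q/f_{q+1}$ be the effective covers and the slices in
$\SH(k)$ \cite{V-open}. The functors $f_q$ preserve colimits, and one has
$f_q\Sigma_T = \Sigma_Tf_{q-1}$, $f_{q+1}s_q = 0$ and
$\colim_{q \to -\infty} f_qE = E$. Bott periodicity therefore gives
$f_q\KGL \simeq \Sigma^q_Tf_0\KGL$. We use four standard theorems. Only the
first involves singular schemes.

\begin{enumerate}
\item[(A)] (Cisinski \cite[2.20, 3.7, 3.8]{Cisinski}; see \cite{Khan} for this
formulation.) For $v \colon X \to \Spec k$ in $\Sch_k$, there are natural
equivalences $\Gamma(X,E) \simeq \map_{\SH(X)}({\bf 1}_X, v^*E)$ and
$\Gamma(X,\KGL) \simeq KH(X)$. In particular,
$\Gamma(U,E) \simeq \map_{\SH(k)}(\Sigma^\infty_TU_+,E)$ for $U \in \Sm_k$.
\item[(B)] (Levine, Voevodsky; see \cite[Theorem~6.4.2, \S~11]{Levine}.)
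$s_q\KGL \simeq \Sigma^q_TH\Z$ in $\SH(k)$.
\item[(C)] (Morel \cite{Morel}; see \cite[Proposition~4]{Bachmann}.)
Let $E \in \SH(k)$ be effective. Suppose that the Nisnevich sheaf associated
with $U \mapsto \pi_i\map(\Sigma^\infty_TU_+,E)$ is zero for all $i < 0$.
Then $E$ lies in the subcategory generated under colimits and extensions by the
$\Sigma^\infty_TU_+$ with $U \in \Sm_k$.
\item[(D)] (Riou \cite[\S\S~5.3, 6.2]{Riou}.)
$\KGL_\Q \simeq \bigoplus_{j \in \Z}\Sigma^j_TH\Q$ in $\SH(k)$.
\end{enumerate}
A slice of negative index receives no nonzero map from an effective spectrum.
Hence (A) and (B) give
\begin{equation}\label{eqn:negative}
\Gamma(U, \Sigma^q_TH\Z) = 0 \qquad \text{for } U \in \Sm_k \text{ and } q < 0.
\end{equation}

\subsection{Equidimensional cycles and the double}\label{sec:Cycles}
For $q \ge 0$, let $C(q) = C_*z_{equi}(\A^q_k,0) \otimes \Lambda$. This is a
complex of presheaves with transfers on $\Sm_k$ \cite[Lecture~16]{MVW}.
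Put $C(q) = 0$ for $q < 0$. There is a map of presheaves on $\Sm_k$
\begin{equation}\label{eqn:smooth-rep}
C(q) \to \Gamma(-, \Sigma^q_TH\Lambda)
\end{equation}
which is an isomorphism on Nisnevich homotopy sheaves. For $q \ge 0$, this says
that $H\Z$ represents the motivic cohomology of smooth schemes
(\cite[\S~6.1]{V-ICM}, \cite{V-cancel}, \cite[Theorem~16.8]{MVW}).
For $q < 0$, it is \eqref{eqn:negative}.

As usual, $C(q)_{cdh}$ denotes the inverse image of $C(q)$ on $(\Sch_k)_{cdh}$.
It is the termwise sheafification of the termwise left Kan extension
\begin{equation}\label{eqn:LKE}
P(q)(X) = \colim_{X \to U,\ U \in \Sm_k} C(q)(U).
\end{equation}
We write $\sC_X(q)$ for the restriction of $C(q)_{cdh}$ to the $cdh$-site of
separated $X$-schemes of finite type.

For a Cartier divisor $D$ in a smooth scheme $X$, let $S_X = X \amalg_D X$ be the
double. Let $\iota_\pm \colon X \to S_X$ be the two inclusions and
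$\nabla \colon S_X \to X$ the fold map. Following \cite{KP2}, put
\[
\Lambda_{X|D}(q)[2q] =
\Ker\bigl(\iota^*_- \colon \nabla_*\sC_{S_X}(q) \to \sC_X(q)\bigr).
\]

\section{The slice spectral sequence of a closed pair}\label{sec:SSS}
In this section, we bound the slice tower of $\KGL$ on an arbitrary
$X \in \Sch_k$ and deduce Theorem~\ref{thm:Integral}.

\subsection{The dimension count}\label{sec:Count}

\begin{lem}\label{lem:count}
Let $F$ be a presheaf of $c$-connective spectra on $\Sch_k$. Then $(LF)(X)$ is
$(c - \dim X)$-connective for every $X \in \Sch_k$.
\end{lem}
\begin{proof}
Put $G = L_{cdh}F$ and $G'(X) = |G(X \times \Delta^\bullet)|$. As for any
presheaf, the singular construction $G'$ is $\A^1$-invariant and $G \to G'$ is an
$\A^1$-equivalence. Each $G(- \times \Delta^m)$ takes distinguished squares to
cartesian squares, and a colimit of cartesian squares of spectra is cartesian.
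So $G'$ satisfies $cdh$-descent, and $G' = LF$.

By \eqref{eqn:descent}, $G(X \times \Delta^m)$ is $(c - \dim X - m)$-connective.
The skeletal filtration of the (fat) realization $G'(X)$ has layers
$\Sigma^mG(X \times \Delta^m)$ for $m \ge 0$. All of them are
$(c - \dim X)$-connective, and hence so is $G'(X)$.
\end{proof}

\begin{prop}\label{prop:bound}
For $X \in \Sch_k$ and $q \in \Z$, the spectrum $\Gamma(X, f_q\KGL)$ is
$(q - \dim X)$-connective.
\end{prop}
\begin{proof}
Consider the class of all $E \in \SH(k)$ for which $\Gamma(X, \Sigma^q_TE)$ is
$(q - \dim X)$-connective. It is closed under colimits and extensions.
We must show that it contains $f_0\KGL$. For $U \in \Sm_k$ and $i < 0$, we have
$\pi_i\map(\Sigma^\infty_TU_+, f_0\KGL) = K_i(U) = 0$. By (C), it is thus enough
to show that the class contains $\Sigma^\infty_TU_+$ for every $U \in \Sm_k$.

Since $T = S^1 \wedge \G_m$, the presheaf
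$F_n = \Sigma^\infty_{S^1}(T^{\wedge(n+q)} \wedge U_+)$ takes $(n+q)$-connective
values. The $n$-th term of the colimit \eqref{eqn:stab} is a retract of
$(LF_n)(X \times (\PP^1)^n)$. By Lemma~\ref{lem:count}, its connectivity is at
least
\[
(n+q) - (\dim X + n) = q - \dim X.
\]
The same bound then holds for the colimit.
\end{proof}

\subsection{The spectral sequence}\label{sec:SS}

\begin{proof}[Proof of Theorem~\ref{thm:Integral}]
Put $F^q = \Gamma(X|D, f_q\KGL)$ and $\delta = \max(\dim X, \dim D + 1)$.
By (A), (B) and Proposition~\ref{prop:bound} respectively,
\begin{equation}\label{eqn:tower}
\begin{gathered}
\colim_{q \to -\infty}F^q \simeq KH(X,D), \qquad
F^q/F^{q+1} \simeq \Gamma(X|D, \Sigma^q_TH\Z), \\
\pi_nF^q = 0 \quad \text{for } q > n + \delta.
\end{gathered}
\end{equation}
Index the spectral sequence of this tower so that its first page is
$E_2^{a,b} = \pi_n(F^q/F^{q+1})$, where $q = -b$ and $n = -a-b$.
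By \eqref{eqn:RMC}, this group is $H^{a-b}(X|D, \Z(-b))$.
It vanishes if $a = q - n > \delta$.

An element of $\pi_n(F^q/F^{q+1})$ is a cycle for $d_2, \dots, d_r$ exactly when
its boundary lifts to $\pi_{n-1}F^{q+r}$. This group is zero for large $r$.
So the groups of cycles stabilize at the image of $\pi_nF^q$. The union of the
groups of boundaries is the image of the kernel of $\pi_nF^q \to KH_n(X,D)$.
It follows that $E_\infty$ is the graded group of the filtration of $KH_n(X,D)$
by the images of the $\pi_nF^q$. This filtration is exhaustive, and is zero for
$q > n + \delta$. This proves strong convergence.

By (B), the spectrum $f_q\Sigma^j_TH\Q$ is $\Sigma^j_TH\Q$ for $j \ge q$ and is
zero for $j < q$. So (D) identifies the tower $(f_q\KGL)_\Q$ with the tower
$\bigoplus_{j \ge q}\Sigma^j_TH\Q$. The maps $F^{q+1}_\Q \to F^q_\Q$ are therefore
split injective, and all differentials vanish rationally.
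\end{proof}

If $X$ and $D$ are regular, they are smooth because $k$ is perfect. Then
$E_2^{a,b} = 0$ for $b > 0$ by \eqref{eqn:negative}. This proves
Theorem~\ref{thm:Main}(2). For a general pair, tensoring with $\Lambda$ proves
Theorem~\ref{thm:Main}(1), apart from the vanishing in negative weights. That
vanishing is part of Proposition~\ref{prop:compare} below.

\subsection{The cycle class map}\label{sec:CCM}

\begin{cor}\label{cor:cycle}
If $\dim D < d = \dim X$, there is for each $i \ge 0$ a natural map
$cyc_i \colon H^{2d+i}(X|D, \Z(d+i)) \to KH_i(X,D)$ with torsion kernel.
\end{cor}
\begin{proof}
Here $\delta = d$, so $F^{d+i+1}$ is $(i+1)$-connective. Hence
$\pi_iF^{d+i} \cong H^{2d+i}(X|D, \Z(d+i))$. Take for $cyc_i$ the map induced by
$F^{d+i} \to KH(X,D)$, which is rationally split injective.
\end{proof}

\section{Relative motivic cohomology and equidimensional cycles}\label{sec:RMC}
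We now identify the $E_2$-terms and complete the proof of
Theorem~\ref{thm:Main}.

\subsection{Stalks and Frobenius}\label{sec:Stalks}
For a presheaf of abelian groups $A$ on $\Sch_k$ and a $k$-algebra $V$, put
$A(V) = \colim A(\Spec R)$, where $R$ runs over the finitely generated
$k$-subalgebras of $V$. We need three more known results.

\begin{enumerate}
\item[(E)] (\cite[\S~2]{GK}.) The functors $A \mapsto A(V)$, for $V$ a henselian
valuation ring, form a conservative family of stalks for the $cdh$-topology.
In particular, $A(V) = A_{cdh}(V)$. The same holds over any $X \in \Sch_k$, using
henselian valuation rings over $X$.
\item[(F)] (Temkin \cite[Theorem~1.3.2]{Temkin}.) Let $R$ be a finitely generated
domain over $k$ with fraction field $K$, and let $\sO \supset R$ be a valuation
ring of $K$. There is a finite purely inseparable extension $K'/K$ such that $R$
lies in a smooth $k$-subalgebra of the valuation ring of $K'$ extending $\sO$.
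\item[(G)] (Elmanto--Khan \cite[Theorem~2.1.1]{EK}.) In characteristic $p > 0$,
pull-back along a universal homeomorphism is an equivalence on
$\SH(-)[\tfrac1p]$.
\end{enumerate}

If ${\rm char}(k) = p > 0$, let $X^{1/p}$ be the scheme $X$ with its structure
map composed with the Frobenius of $\Spec k$. The absolute Frobenius is then a
natural $k$-morphism $\phi_X \colon X^{1/p} \to X$. Since $k$ is perfect,
$X \mapsto X^{1/p}$ is an automorphism of $\Sch_k$ and of $\Sm_k$. We call a
presheaf \emph{Frobenius invariant} if it inverts all the maps $\phi_X$.

\begin{lem}\label{lem:vanish}
Let $A$ be a presheaf of abelian groups on $\Sch_k$ whose restriction to $\Sm_k$
has zero Nisnevich sheafification. Suppose that $k$ admits resolution of
singularities, or that ${\rm char}(k) = p > 0$ and $A$ is Frobenius invariant.
Then $A_{cdh} = 0$.
\end{lem}
\begin{proof}
In the first case, every scheme has a $cdh$-cover by smooth schemes, and the
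claim follows. In the second case, let $V$ be a henselian valuation ring over
$k$, and let $\alpha \in A(V)$ come from a finitely generated $R \subset V$.
By (F), there are an integer $n$ and a smooth $k$-algebra $R'$ with
$R \subset R' \subset V^{1/p^n}$. The image of our section in $A(\Spec R')$ dies
on a Nisnevich cover. This cover splits over the henselian local ring
$V^{1/p^n}$, so $\alpha$ dies in $A(V^{1/p^n})$. But $A(V) \to A(V^{1/p^n})$ is an
isomorphism by Frobenius invariance. Hence $\alpha = 0$, and (E) applies.
\end{proof}

\begin{prop}\label{prop:compare}
For every $q \in \Z$, there is an equivalence of presheaves of spectra on $\Sch_k$
\[
\Gamma(-, \Sigma^q_TH\Lambda) \simeq {\bf R}\Gamma_{cdh}(-, C(q)_{cdh}).
\]
In particular, $H^a(X|D, \Lambda(q)) = 0$ for $q < 0$.
\end{prop}
\begin{proof}
Write $C = C(q)$, $P = P(q)$ and $G = \Gamma(-, \Sigma^q_TH\Lambda)$. Define $P^h$
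by \eqref{eqn:LKE} with a homotopy colimit in place of the termwise one. Both $P$
and $P^h$ restrict to $C$ on $\Sm_k$. By adjunction, the identity of $C$ and
\eqref{eqn:smooth-rep} give maps
\[
P \longleftarrow P^h \longrightarrow G
\]
which are Nisnevich local equivalences on $\Sm_k$. We claim that
Lemma~\ref{lem:vanish} applies to the homotopy presheaves of their cofibers.
Granting this, \eqref{eqn:descent} gives $L_{cdh}P \simeq L_{cdh}P^h \simeq G$, as
desired.

Only the case $\Lambda = \Z[\tfrac1p]$ needs an argument, and there it suffices to
show that $G$, $P$ and $P^h$ are Frobenius invariant. For $G$, this follows from
(A) and (G). If $U$ is smooth and connected, then $\phi_U$ is finite, flat and
radicial of degree $p^{\dim U}$. Its graph and the transpose of its graph are
finite correspondences, and their composite in either order is $p^{\dim U}$ times
the identity. So $C(U) \to C(U^{1/p})$ is an isomorphism. Reindexing
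\eqref{eqn:LKE} by the automorphism $(-)^{1/p}$ identifies $P(X) \to P(X^{1/p})$
with
\[
\colim_{X \to U}C(U) \to \colim_{X \to U}C(U^{1/p}),
\]
which is therefore an isomorphism. The same argument applies to $P^h$.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}(1). Taking fibers, we also get
\begin{equation}\label{eqn:fiber}
H^a(X|D, \Lambda(b)) \cong \pi_{2b-a}
\fib\bigl({\bf R}\Gamma_{cdh}(X, \sC_X(b)) \to {\bf R}\Gamma_{cdh}(D, \sC_D(b))\bigr).
\end{equation}

\subsection{The relative cycle complex}\label{sec:Relative}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(3)]
Let $i \colon D \to X$ be the inclusion. For a scheme $Y$ over $X$, the scheme
$Y \times_X S_X$ is the union of two closed copies of $Y$ which meet in
$Y_D = Y \times_X D$. This is an abstract blow-up square, so every $cdh$-sheaf
$\sG$ satisfies $\sG(Y \times_X S_X) = \sG(Y) \times_{\sG(Y_D)} \sG(Y)$. The kernel
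of $\iota^*_-$ on this group is the kernel of $\sG(Y) \to \sG(Y_D)$. Thus the
sequence
\begin{equation}\label{eqn:ses}
0 \to \Lambda_{X|D}(b)[2b] \to \sC_X(b) \to i_*\sC_D(b) \to 0
\end{equation}
is exact, except possibly on the right. By \eqref{eqn:fiber}, it suffices to show
that $i_*$ is exact and that \eqref{eqn:ses} is exact on the right. We check both
on stalks.

Let $V$ be a henselian valuation ring over $X$, let $I \subset V$ be the ideal
defined by $D$, and put $\overline V = V/\sqrt I$. Then $\overline V$ is zero or a
henselian valuation ring. Since $cdh$-sheaves do not see nilpotents, the stalk of
$i_*\sG$ at $V$ is $\sG(\overline V)$ for every sheaf $\sG$ over $D$.
So $i_*$ is exact.

It remains to show that $P(b)(V) \to P(b)(\overline V)$ is termwise surjective when
$\overline V \ne 0$. By \eqref{eqn:LKE}, it is enough to lift any $k$-morphism
$\Spec \overline V \to U$, with $U$ smooth, to $\Spec V$. As $\overline V$ is local,
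we may assume that $U$ is affine and \'etale over some $\A^n_k$. Lift the $n$
coordinates to $V$. We obtain an \'etale $V$-scheme $U \times_{\A^n_k} \Spec V$ with
a section over $\overline V$. This section extends to $V$ because $V$ is henselian.
\end{proof}

\begin{remk}\label{remk:nabla}
In \cite[\S~4]{KP2}, part (3) is deduced from the exactness of $\nabla_*$. We have
argued differently because $\nabla_*$ is not exact on all $cdh$-sheaves. For
example, take $X = \A^1_k$, $D = \{0\}$ and $V = \sO^h_{X,0}$, and let $\sG$ be the
free abelian sheaf represented by $D \to S_X$. By Mayer--Vietoris, the stalk of
$R^1\nabla_*\sG$ at $V$ is the cokernel of $0 = \sG(V)^2 \to \sG(k) = \Z$.
\end{remk}

\subsection{Cohomology with compact support}\label{sec:Compact}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(4)]
Put $W = X \setminus D$. The group $H^a_c(W, \Lambda(b))$ is the
$cdh$-hypercohomology with compact support of $C(b)_{cdh}$ in degree $a - 2b$
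\cite[\S~3, Definition~9.2]{FV}. In other words, it is the right side of
\eqref{eqn:fiber} for the pair $(\overline W, \overline W \setminus W)$, where
$\overline W$ is any compactification of $W$. Since $X$ is projective, we may take
for $\overline W$ the closure of $W$ in $X$. The map $\overline W \to X$ is proper
and is an isomorphism outside $D$. By descent for this abstract blow-up, the pairs
$(X,D)$ and $(\overline W, \overline W \cap D)$ give the same fiber in
\eqref{eqn:fiber}.
\end{proof}

\end{document}
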